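\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of unique extension for vector-relation configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter, Glick, Pylyavskyy, and Ramassamy showed that a generic point of the positroid variety of a reduced plabic graph extends, uniquely up to gauge, to a vector-relation configuration on the graph. Their argument draws on the theory of the twist due to Muller and Speyer. We give a short proof that starts from the definition of a reduced graph and imports only the irreducibility of the positroid variety. The main step is a count of the vectors and relations on one side of a zigzag path. The proof also gives the sharper form of the theorem, which was previously deduced from the main theorem of Muller and Speyer.
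\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A basic problem about a network in a disk is to recover its interior from data on its boundary. For plabic graphs, the boundary data is a point of a positroid variety and the problem is to invert Postnikov's boundary measurement map \cite{Pos}. Affolter, Glick, Pylyavskyy, and Ramassamy \cite{AGPR} gave the problem a geometric form in which white vertices carry vectors and black vertices carry linear relations. They proved that on a reduced graph, generic boundary vectors determine everything else.

Their statement is one of elementary linear algebra, but its proof depends on a good part of the theory of the twist automorphism \cite{MS}. We show here that this theory can be replaced by one inequality and one basis exchange.

\subsection{Overview of definitions and results}
Let $G$ be a bipartite plabic graph whose boundary vertices $1,\ldots,n$ are white. A \emph{vector-relation configuration} on $G$ places a vector at every white vertex and, at every black vertex, a linear relation among the adjacent vectors. The nondegeneracy requirements are listed in Definition \ref{def:vr}. Write $\cM$ for the positroid of $G$ and $\Pi_{\cM}$ for its positroid variety.

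\begin{theorem}[{\cite[Theorem 1.1]{AGPR}}] \label{thm:plabic}
Let $G$ be a plabic graph.
\begin{enumerate}
\item The boundary vectors of any vector-relation configuration on $G$ form a matrix $A = [v_1 \cdots v_n]$ representing a point of $\Pi_{\cM}$.
\item If $G$ is reduced, then $\Pi_{\cM}$ has a dense open subset $T_G$ with the following property. The columns of every $A \in T_G$ are the boundary vectors of a vector-relation configuration on $G$, and any two such configurations differ by gauge at internal vertices.
\end{enumerate}
\end{theorem}

Our set $T_G$ is the same as the one in \cite{AGPR}. We also prove the sharper statement \cite[Theorem 7.8]{AGPR}: the configurations lying over $T_G$ are exactly those with all coefficients nonzero, and they form a variety isomorphic to $T_G$ (Theorem \ref{thm:main}).

The idea is as follows. Let $W_j$ and $B_j$ be the sets of white and black vertices strictly to the left of the zigzag path that starts at $j$. The relations at $B_j$ are independent and involve only the vectors at $W_j$, so these vectors span a space of dimension at most
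\begin{displaymath}
|W_j| - |B_j|.
\end{displaymath}
For a reduced graph and generic $A$, the boundary vectors in $W_j$ already attain this bound. Hence every vector to the left of the zigzag lies in a hyperplane that can be read off from $A$. Each internal white vertex is to the left of just enough zigzags for these hyperplanes to meet in a line.

\begin{example} \label{ex:tree}
Let $G$ be the tree with one internal white vertex $u$, a black vertex $b$ adjacent to $1,2,u$, and a black vertex $b'$ adjacent to $3,4,u$. The vectors live in $\CC^3$. The zigzag $2,b,1$ has $W_2 = \{3,4,u\}$ and $B_2 = \{b'\}$, so the bound is $2$ and is attained by generic $v_3,v_4$. The zigzag $4,b',3$ is similar. Together they confine $v_u$ to the line $\langle v_3,v_4 \rangle \cap \langle v_1,v_2 \rangle$.
\end{example}

\subsection{Relation to previous work}
The boundary measurement map was inverted by Talaska \cite{Tal} for Le-diagrams and by Muller and Speyer \cite{MS} for all reduced graphs. As pointed out in \cite{AGPR}, Theorem \ref{thm:plabic} can be deduced from the results of \cite{MS}. The direct proof in \cite[Section 6]{AGPR} is the closest to ours. We keep its linear algebra for part (1) and its description of the internal vectors as intersections of hyperplanes, which has a precedent in work of Fock \cite{Fock}. The linear functionals that define these hyperplanes are the columns of the right twist of \cite{MS}. Goncharov and Kontsevich \cite{GK} give a related correspondence for configurations of flags.

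The simplification lies in proving that this description works. In \cite{AGPR}, agreement with the given boundary vectors comes from the reverse Grassmann necklace and the theorem that the left and right twists are inverse. Independence of the relations comes from a uniqueness theorem for matchings in \cite{MS}. Uniqueness of the extension comes from a recursion along an acyclic perfect orientation. Here all three follow from the count in Lemma \ref{lem:count}. Next, density of $T_G$ is obtained in \cite{AGPR} from the extremal matchings of all faces, the boundary measurement map, and the invertibility of the twist, and the sharper theorem uses \cite[Theorem 7.1]{MS} as well. Here the basis exchange in Proposition \ref{prop:nonzero} replaces all of these.

We do use $n$ of the matchings that Muller and Speyer define by wedges \cite[Section 5]{MS}; see \cite{AM} for a recent account of extremal matchings. Their basic properties are known. On the torus, the fact that neighboring extremal matchings differ by zigzags goes back to Gulotta \cite{Gul} and Broomhead \cite{Bro}. The observation that edges leave a zigzag to the left only at black vertices is also used in \cite[Section 6.5]{AGPR}. We give short proofs of everything we need, so that no result of \cite{AGPR} or \cite{MS} is assumed.

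\subsection{Structure of the paper}
Section \ref{sec:background} collects the definitions. Section \ref{sec:zigzag} contains the combinatorics, and Section \ref{sec:config} proves Theorem \ref{thm:plabic}. In Section \ref{sec:nonzero} we identify $T_G$ with the set used in \cite{AGPR} and derive the sharper theorem.

\section{Background and main definitions} \label{sec:background}

We follow the conventions of \cite[Section 6]{AGPR}.

\subsection{Plabic graphs and configurations}
A \emph{plabic graph} is a finite bipartite graph $G = (B \cup W, E)$ embedded in a disk. Its boundary vertices $1,\ldots,n$ are numbered clockwise, are white, and have degree at most one. An \emph{almost perfect matching} is a matching $\mu$ that covers every internal vertex, and we assume that one exists. We write $\partial\mu$ for the set of boundary vertices \emph{not} covered by $\mu$. It has size $k = |W|-|B|$. Let $\cM$ be the collection of all the sets $\partial \mu$, and put
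\begin{displaymath}
\Pi_{\cM} = \{A \in Gr_{k,n} : \Delta_J(A) = 0 \textrm{ for all } J \notin \cM\},
\end{displaymath}
where $\Delta_J$ denotes the maximal minor with column set $J$. The following standard fact is the only outside result in our proofs.

\begin{theorem}[\cite{Pos,PSW}, {\cite[Section 5]{KLS}}] \label{thm:KLS}
The collection $\cM$ is a positroid and $\Pi_{\cM}$ is its positroid variety. In particular, $\Pi_{\cM}$ is irreducible.
\end{theorem}

\begin{definition} \label{def:vr}
Let $V = \CC^k$. A \emph{vector-relation configuration} $(\bv,K)$ on $G$ consists of vectors $v_w \in V$ for $w \in W$ and a $B \times W$ matrix $K$, with $K_{bw}=0$ unless $b$ and $w$ are adjacent, such that
\begin{itemize}
\item $\sum_w K_{bw}v_w = 0$ for every $b \in B$,
\item the rows of $K$ are linearly independent,
\item $v_1,\ldots,v_n$ span $V$, and
\item $v_w \neq 0$ for every internal $w$.
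\end{itemize}
If we drop the last condition, we speak of a \emph{weak configuration}. In either case the \emph{boundary} of $(\bv,K)$ is $A = [v_1 \cdots v_n]$.
\end{definition}

The entries of $K$ on the edges of $G$ are the \emph{coefficients} of the configuration, and some of them may be zero. A \emph{gauge transformation} by $\lambda \neq 0$ at a black vertex multiplies its row of $K$ by $\lambda$. At an internal white vertex $w$, it multiplies column $w$ by $\lambda$ and divides $v_w$ by $\lambda$.

\subsection{Zigzags and strands}
A \emph{zigzag} is a maximal walk in $G$ that takes the sharpest left turn at internal white vertices and the sharpest right turn at black vertices, and that stops at the boundary. The graph is \emph{reduced} if
\begin{itemize}
\item no zigzag is closed,
\item no zigzag of length greater than two uses an edge twice, and
\item no two zigzags pass through two common edges in the same order.
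\end{itemize}
A zigzag of length two uses an edge twice only on a \emph{lollipop}, meaning a boundary vertex joined to a black leaf. Lollipops are trivial for our problem, and we return to them in the proof of Theorem \ref{thm:plabic}. Until then we assume, except in Section \ref{sec:target}, that $G$ is reduced and has no lollipop. Every edge then lies on two different zigzags, and every internal vertex has degree at least two.

Let $Z_j$ denote the zigzag starting at $j$, or its set of edges, and let $\pi(j)$ be its last vertex. \emph{Strand $j$} is the curve, drawn close to $G$, that follows $Z_j$ through the midpoints of its edges and cuts each corner. It starts on the boundary circle just after $j$ and ends just before $\pi(j)$, in clockwise order. If $j$ is isolated, then $Z_j$ has no edges, $\pi(j)=j$, and the strand is a small arc with only $j$ on its right.

Strands are simple arcs, and they meet only at midpoints of edges, where they cross. Strand $j$ crosses exactly the edges of $Z_j$, always with the black end on its left and the white end on its right. See Figure \ref{fig:edge}.

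\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!12] (-2.6,-1) .. controls (-1,-1) and (-0.6,-0.6) .. (0,0)
  .. controls (0.6,-0.6) and (1,-1) .. (2.6,-1) -- (2.6,-1.6) -- (-2.6,-1.6) -- cycle;
\draw[very thick] (-1.8,0) -- (1.8,0);
\draw[->] (-2.6,-1) .. controls (-1,-1) and (-0.6,-0.6) .. (0,0)
  .. controls (0.6,0.6) and (1,1) .. (2.6,1) node[right] {$i$};
\draw[->] (2.6,-1) .. controls (1,-1) and (0.6,-0.6) .. (0,0)
  .. controls (-0.6,0.6) and (-1,1) .. (-2.6,1) node[left] {$j$};
\filldraw (-1.8,0) circle (3pt);
\filldraw[fill=white] (1.8,0) circle (3pt);
\node at (-2.2,0) {$b$};
\node at (2.2,0) {$w$};
\node at (0,1.05) {$S_w \cup \{i\}$};
\node at (0,-1.1) {$S_w \cup \{j\}$};
\node at (2.1,-1.32) {$U_e$};
\end{tikzpicture}
\caption{The two strands through an edge $e=bw$, the labels of the two adjacent faces, and the tip of the wedge $U_e$ (shaded).}
\label{fig:edge}
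\end{figure}

For a vertex or face $x$ of $G$, the \emph{label} $S_x$ is the set of $j$ such that $x$ lies to the left of strand $j$. (For a face we ignore the thin pieces that the strands cut off.) If the edge $bw$ is crossed by strands $i$ and $j$, then
\begin{equation} \label{eq:labels}
S_b = S_w \sqcup \{i,j\}, \quad \textrm{and the two faces along $bw$ have labels $S_w \cup \{i\}$ and $S_w \cup \{j\}$.}
\end{equation}

\section{Zigzags and matchings} \label{sec:zigzag}

In this section we write each zigzag as the difference of two matchings, and then count the vertices to its left. Indices of boundary vertices are read modulo $n$.

\subsection{The boundary matchings}
Given an edge $e$, follow each of its two strands from its starting point to the midpoint of $e$. These two initial segments have no other common point, by the third condition of reducedness. Their union therefore cuts the disk into two parts. The \emph{wedge} $U_e$ is the part that does not contain the endpoints of $e$. As Figure \ref{fig:edge} shows, it lies to the right of the strand that runs along $e$ from black to white, and to the left of the other one. For a boundary vertex $j$, define
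\begin{displaymath}
\mu_j = \{e \in E : j \in U_e\}.
\end{displaymath}

\begin{proposition} \label{prop:matchings}
Each $\mu_j$ is an almost perfect matching with $j \in \partial\mu_j$, and $\mu_j \sd \mu_{j+1} = Z_j$.
\end{proposition}

\begin{proof}
Fix an internal vertex $x$, and let $R$ be the small region around $x$ enclosed by the strands that pass it. Consider the sum of indicator functions
\begin{displaymath}
\chi = 1_R + \sum_{e \ni x} 1_{U_e}.
\end{displaymath}
Say $x$ is black, and a strand arrives at $x$ along $e$ and leaves along $e'$. Up to $e$ it borders $U_e$ on its left, and from $e$ to $e'$ it borders $R$ on its left. Over the whole stretch up to $e'$ it borders $U_{e'}$ on its right. These jumps of $\chi$ cancel, and as $(e,e')$ runs over the corners at $x$ they account for all jumps. For white $x$ the same holds with left and right exchanged. So $\chi$ is constant off the strands, with value $\chi(x)=1$. Evaluating at $j$ shows that exactly one edge at $x$ belongs to $\mu_j$.

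No wedge contains an endpoint of its own edge, so $j \in \partial\mu_j$. Finally, strand $j$ is the only strand that starts between $j$ and $j+1$. Hence $U_e$ contains exactly one of these two vertices if and only if strand $j$ crosses $e$.
\end{proof}

Put $I_j = \partial\mu_j$. By the proposition, $Z_j$ has at most two edges at any vertex, so it is a simple path
\begin{equation} \label{eq:path}
j = w_0,\ b_1,\ w_1,\ \ldots,\ b_r,\ w_r = \pi(j).
\end{equation}
Its edges $b_iw_i$ lie in $\mu_j$ and its edges $w_{i-1}b_i$ lie in $\mu_{j+1}$. Thus
\begin{equation} \label{eq:step}
I_{j+1} = (I_j \setminus \{j\}) \sqcup \{\pi(j)\}.
\end{equation}
It also follows that $G$ has no parallel edges, since a strand that crosses one of them must cross the other.

\begin{lemma} \label{lem:size}
The face $F_0$ between $n$ and $1$ has label $S_{F_0} = \{j : \pi(j) \leq j\}$, and $I_1 = \pi(S_{F_0})$. Every face label has size $k$.
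\end{lemma}

\begin{proof}
The part of the boundary circle to the left of strand $j$ runs clockwise from just after $j$ to just before $\pi(j)$, which gives $S_{F_0}$. Now fix $t$ and apply \eqref{eq:step} for $j=1,\ldots,t-1$. None of these steps removes $t$, and $t \in I_t$. So $t \notin I_1$ if and only if $t = \pi(j)$ for some $j<t$. This proves $I_1 = \pi(S_{F_0})$, whence $|S_{F_0}|=k$. By \eqref{eq:labels}, adjacent faces have labels of equal size.
\end{proof}

\subsection{The count}
Let $W_j$ be the set of white vertices to the left of strand $j$. Let $B_j$ be the set of black vertices to its left other than the vertices $b_1,\ldots,b_r$ of \eqref{eq:path}. None of $w_0,\ldots,w_r$ lies in $W_j$. No edge at a vertex of $B_j$ crosses the strand, so
\begin{equation} \label{eq:closed}
\textrm{all neighbors of vertices of $B_j$ lie in $W_j$.}
\end{equation}

\begin{lemma} \label{lem:count}
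Every almost perfect matching $\mu$ satisfies
\begin{displaymath}
|\partial\mu \cap W_j| \leq |W_j| - |B_j| = |I_j \cap W_j|,
\end{displaymath}
with equality if and only if $\mu$ matches all of $b_1,\ldots,b_r$ by edges of $Z_j$.
\end{lemma}

\begin{proof}
The vertices of $W_j$ covered by $\mu$ are the partners of the vertices of $B_j$, together with the partners of those $b_i$ that are matched by an edge outside $Z_j$. For $\mu=\mu_j$ there is no such $b_i$.
\end{proof}

\begin{corollary} \label{cor:unique}
The only almost perfect matching $\mu$ with $\partial\mu = I_j$ is $\mu_j$. Hence, if the nonzero entries of a $B \times W$ matrix $K$ are exactly those on the edges of $G$, then $\Delta_{W \setminus I_j}(K) \neq 0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:count}, $\mu$ matches every $b_i$ along $Z_j$. As $w_0$ is uncovered, $b_1$ is matched to $w_1$, then $b_2$ to $w_2$, and so on. Thus $D = \mu \sd \mu_j$ is disjoint from $Z_j$. It follows that $\mu' = \mu \sd Z_j$ is an almost perfect matching with $\partial\mu' = I_{j+1}$ and $\mu' \sd \mu_{j+1} = D$. Repeating the argument, we find that $D$ is disjoint from every zigzag, so it is empty. The expansion of $\Delta_{W \setminus I_j}(K)$ therefore has exactly one nonzero term.
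\end{proof}

\section{Configurations on plabic graphs} \label{sec:config}

The rest of the proof is linear algebra. We treat part (1) of Theorem \ref{thm:plabic} first, and then existence, uniqueness, and density in part (2).

\subsection{The target} \label{sec:target}
In this subsection $G$ is an arbitrary plabic graph.

\begin{proposition} \label{prop:target}
Let $(\bv,K)$ be a weak configuration with boundary $A$. Sending the coordinate vector $e_w$ to $v_w$ identifies $\CC^W/\row(K)$ with $V$. For a $k$-element set $J$ of boundary vertices, $\Delta_J(A) \neq 0$ if and only if $\Delta_{W \setminus J}(K) \neq 0$. In particular $A \in \Pi_{\cM}$.
\end{proposition}

\begin{proof}
The map $\CC^W \to V$ is onto, so its kernel has dimension $|B|$. The kernel contains the row space $\row(K)$, which has the same dimension, so the two are equal. Hence the $v_j$ with $j \in J$ are dependent exactly when a nontrivial combination of the rows vanishes outside $J$, that is, when $\Delta_{W \setminus J}(K) = 0$. A nonzero term of this determinant is an almost perfect matching $\mu$ with $\partial\mu = J$, and there is none if $J \notin \cM$.
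\end{proof}

\subsection{Reconstruction}
Let $\Pi^{\circ}_{\cM}$ be the set of $A = [v_1 \cdots v_n] \in \Pi_{\cM}$ with $\Delta_{I_j}(A) \neq 0$ for all $j$. Since $j \in I_j$, all columns of such an $A$ are nonzero, and we can define $f_j \in V^*$ by
\begin{equation} \label{eq:f}
f_j(v_j) = 1, \qquad f_j(v_i) = 0 \textrm{ for } i \in I_j \setminus \{j\}.
\end{equation}
Set
\begin{equation} \label{eq:T}
T_G = \{A \in \Pi^{\circ}_{\cM} : (f_j)_{j \in S_F} \textrm{ is a basis of $V^*$ for every face $F$}\}.
\end{equation}
This is an open subset of $\Pi_{\cM}$. Fix a matrix $A$ representing a point of $T_G$. For each non-isolated white vertex $w$, let
\begin{displaymath}
L_w = \bigcap_{j \in S_w} \ker f_j.
\end{displaymath}
By \eqref{eq:labels}, $S_w$ is a face label with one element removed, so $L_w$ is a line.

\begin{lemma} \label{lem:circuit}
Let $u_1,\ldots,u_d$ be the neighbors of a black vertex $b$. Nonzero vectors on the lines $L_{u_1},\ldots,L_{u_d}$ satisfy exactly one nontrivial relation up to scale, and all its coefficients are nonzero.
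\end{lemma}

\begin{proof}
Number the neighbors and the strands $j_1,\ldots,j_d$ around $b$ so that the edge $bu_i$ is crossed by $j_i$ and $j_{i+1}$, with indices modulo $d$. These strands are distinct because zigzags are simple paths. By \eqref{eq:labels}, each $S_b \setminus \{j_i\}$ is a face label. So the $k+1$ functionals $f_j$ with $j \in S_b$ identify $V$ with a hyperplane $\sum c_jx_j = 0$ in $\CC^{S_b}$, and each $c_{j_i}$ is nonzero. Since $S_{u_i} = S_b \setminus \{j_i,j_{i+1}\}$, the line $L_{u_i}$ is spanned by
\begin{equation} \label{eq:cycle}
e_{j_i}/c_{j_i} - e_{j_{i+1}}/c_{j_{i+1}}.
\end{equation}
A combination of these $d$ vectors vanishes if and only if its coefficients are all equal.
\end{proof}

\begin{proposition} \label{prop:existence}
Each $A \in T_G$ is the boundary of a configuration that has all coefficients nonzero and has $v_w \in L_w$ for every non-isolated $w$.
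\end{proposition}

\begin{proof}
We first check that $v_i \in L_i$ at the boundary. Let $j \in S_i$, which means $i \in W_j$. If $f_j(v_i) \neq 0$, then $J = (I_j \setminus \{j\}) \cup \{i\}$ indexes a basis of $V$, so $J \in \cM$. But $|J \cap W_j| = |I_j \cap W_j| + 1$, contrary to Lemma \ref{lem:count}.

Now choose any nonzero $v_w \in L_w$ at each internal white vertex, and take the relations given by Lemma \ref{lem:circuit}. They are independent by Corollary \ref{cor:unique}.
\end{proof}

\subsection{Uniqueness}
The next lemma is the linear counterpart of Lemma \ref{lem:count}. It allows coefficients to vanish.

\begin{lemma} \label{lem:span}
Let $(\bv,K)$ be a weak configuration with boundary in $\Pi^{\circ}_{\cM}$. Then the space $X_j = \langle v_w : w \in W_j \rangle$ is spanned by the $v_i$ with $i \in I_j \cap W_j$. In particular $f_j(v_w) = 0$ whenever $j \in S_w$.
\end{lemma}

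\begin{proof}
By \eqref{eq:closed}, the rows of $K$ indexed by $B_j$ are independent relations among the vectors that span $X_j$. Hence $\dim X_j \leq |W_j| - |B_j| = |I_j \cap W_j|$. The $v_i$ with $i \in I_j \cap W_j$ are independent, so they span $X_j$. They lie in $\ker f_j$ because $j \notin W_j$.
\end{proof}

\begin{proposition} \label{prop:uniqueness}
Any configuration with boundary $A \in T_G$ is gauge equivalent to the one in Proposition \ref{prop:existence}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:span}, each internal vector $v_w$ is a nonzero element of $L_w$. After gauge at the internal white vertices, the two configurations therefore have the same vectors. Their relations are then proportional by Lemma \ref{lem:circuit}.
\end{proof}

\subsection{Density}
It remains to see that $T_G$ is not empty. In fact any choice of nonzero coefficients gives a point of it.

\begin{proposition} \label{prop:nonzero}
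Let $K$ be a $B \times W$ matrix whose nonzero entries are exactly those on the edges of $G$. Then there is a configuration $(\bv,K)$, unique up to $GL(V)$, and its boundary lies in $T_G$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:unique}, the rows of $K$ are independent and the classes of the $e_i$ with $i \in I_1$ span $\CC^W/\row(K)$. Identify this quotient with $V$ and let $v_w$ be the class of $e_w$. This is a weak configuration. By Proposition \ref{prop:target} and Corollary \ref{cor:unique}, it is the only one up to $GL(V)$ and its boundary lies in $\Pi^{\circ}_{\cM}$.

Consider the path \eqref{eq:path}. The neighbors of $b_i$ other than $w_{i-1}$ and $w_i$ lie in $W_j$, so the relation at $b_i$ and Lemma \ref{lem:span} give
\begin{equation} \label{eq:transport}
K_{b_iw_{i-1}}v_{w_{i-1}} + K_{b_iw_i}v_{w_i} \in X_j \subseteq \ker f_j.
\end{equation}
Starting from $f_j(v_{w_0})=1$, we conclude that
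\begin{equation} \label{eq:nonvanishing}
f_j(v_w) \neq 0 \textrm{ for every white vertex $w$ on $Z_j$.}
\end{equation}
In particular all vectors are nonzero, so $(\bv,K)$ is a configuration.

We now show that the $k$ functionals $(f_j)_{j \in S_F}$ are independent for every face $F$. If $j \in S_{F_0}$, then $\pi(j) \leq j$, so $j+1,\ldots,n$ lie in $W_j$. The matrix $(f_j(v_i))_{i,j \in S_{F_0}}$ is thus triangular with ones on the diagonal, and the claim holds for $F_0$. Suppose it holds for one of the faces along an edge $bw$. Then the $f_i$ with $i \in S_w$ are independent, and they vanish at $v_w$. The other face has label $S_w \cup \{j\}$ for a strand $j$ crossing $bw$, and $f_j(v_w) \neq 0$ by \eqref{eq:nonvanishing}. So the claim holds for that face too. Every face can be reached from $F_0$ by crossing edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plabic}]
Part (1) is contained in Proposition \ref{prop:target}. For part (2), suppose first that $G$ has no lollipop. The open set $T_G$ is nonempty by Proposition \ref{prop:nonzero}, and hence dense by Theorem \ref{thm:KLS}. Propositions \ref{prop:existence} and \ref{prop:uniqueness} give existence and uniqueness of the extension.

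Now suppose there is a lollipop at $j$. Its relation is unique up to gauge and says that $v_j=0$. On the other hand, $j$ belongs to no member of $\cM$, so column $j$ vanishes on all of $\Pi_{\cM}$. Deleting both vertices of the lollipop leaves a reduced graph with the same $k$, and its effect on configurations up to gauge and on $\Pi_{\cM}$ is to omit this zero column. We may therefore delete all lollipops, and define $T_G$ by restoring the zero columns. (If nothing is left, then $k=0$ and $T_G = \Pi_{\cM}$ is a point.)
\end{proof}

\section{Configurations with nonzero coefficients} \label{sec:nonzero}

We finish by comparing $T_G$ with the set of the same name in \cite{AGPR} and proving the sharper form of Theorem \ref{thm:plabic}. A lollipop appears in no member of $\cM$ and, by convention, in no face label. So we may again assume that there is none.

\subsection{Connection to the twist}
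The \emph{Grassmann necklace} of $\cM$ lists, for each $j$, the lexicographically first member of $\cM$ for the order $j < j+1 < \cdots < j-1$.

\begin{proposition} \label{prop:necklace}
The Grassmann necklace of $\cM$ is $(I_1,\ldots,I_n)$.
\end{proposition}

\begin{proof}
By cyclic symmetry it is enough to treat $I_1$. Apply Proposition \ref{prop:nonzero} with algebraically independent coefficients. By Proposition \ref{prop:target}, the bases among $v_1,\ldots,v_n$ are then indexed exactly by $\cM$. If $t \notin I_1$, then $t=\pi(j)$ with $j<t$ by Lemma \ref{lem:size}. The boundary vertices in $W_j$ are $j+1,\ldots,t-1$, so \eqref{eq:transport} and Lemma \ref{lem:span} give $v_t \in \langle v_j \rangle + X_j = \langle v_j,\ldots,v_{t-1} \rangle$. Thus $t$ is not in the lexicographically first basis. That basis is contained in $I_1$, and so equals it.
\end{proof}

Consequently $\Pi^{\circ}_{\cM}$ is the open positroid variety, and \eqref{eq:f} is the definition of the columns of the right twist of $A$ in \cite{MS}. Condition \eqref{eq:T} says that the minor $\Delta_{S_F}$ of the twist is nonzero for each face $F$, which is how $T_G$ is defined in \cite[Section 6.2]{AGPR}.

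\subsection{The isomorphism}
Let $\cC_G$ be the set of configurations modulo gauge and $GL(V)$, and let $\Phi : \cC_G \to \Pi_{\cM}$ take a configuration to its boundary. Let $\cC_G^{\circ} \subseteq \cC_G$ consist of the classes with all coefficients nonzero. By Proposition \ref{prop:nonzero}, it is the quotient of $(\CC^*)^E$ by gauge, which is an algebraic torus.

\begin{theorem}[{\cite[Theorem 7.8]{AGPR}}] \label{thm:main}
If $G$ is reduced, then $\Phi^{-1}(T_G) = \cC_G^{\circ}$, and $\Phi : \cC_G^{\circ} \to T_G$ is an isomorphism of varieties.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:existence} and \ref{prop:uniqueness}, each point of $T_G$ has exactly one preimage, and it lies in $\cC_G^{\circ}$. By Proposition \ref{prop:nonzero}, $\Phi(\cC_G^{\circ}) \subseteq T_G$. It remains to check that this bijection is regular in both directions.

Normalize $(v_i)_{i \in I_1}$ to be the standard basis. Since $\Delta_{W \setminus I_1}(K) \neq 0$, Cramer's rule expresses the other vectors as regular functions of $K$. Conversely, the $f_j$ are regular functions of $A \in T_G$. For internal $w$, the signed maximal minors of $(f_j)_{j \in S_w}$ give a nonzero vector $v_w \in L_w$. In the proof of Lemma \ref{lem:circuit}, the $c_j$ can be taken to be the signed maximal minors of $(f_j)_{j \in S_b}$. By \eqref{eq:cycle}, the relation at $b$ then has the coefficients
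\begin{displaymath}
K_{bu_i} = \frac{1}{c_{j_i}\, f_{j_i}(v_{u_i})},
\end{displaymath}
which are regular and nonzero on $T_G$.
\end{proof}

\begin{remark}
After a fixed change of signs on the edges, the restriction of $\Phi$ to $\cC_G^{\circ}$ is the boundary measurement map \cite[Proposition 7.3]{AGPR}; see also \cite[Theorem 14.6]{Lam}. With this translation, Theorem \ref{thm:main} recovers the result of Muller and Speyer that the boundary measurement map of a reduced graph is an isomorphism onto $T_G$. They prove in addition that the twist is an automorphism and that its face minors are Laurent monomials in the edge weights. We have neither used nor reproved these two facts.
\end{remark}

\end{document}
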